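# A finite Kirby calculus for every compact 3-manifold: four strands suffice and three do not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts's calculus for framed links in a compact 3-manifold $M$ uses handle slides and circumcisions along arbitrary knots. For oriented $M$ we replace it by three local moves and one solid-torus move for each normal generator of $\pi_1M$. We also give a finite calculus for non-orientable $M$. The local moves are blow-ups on 4, 3 and 0 strands. In $S^3$ this improves Martelli's bound of five strands to four, and a quadrilinear invariant shows that four is optimal. For oriented $M$ we also determine exactly which sets of knots suffice for Roberts's slides and circumcisions.

## 1. Introduction

Let $M$ be a compact connected smooth 3-manifold, possibly with boundary. Put $\pi=\pi_1M$, and let $\pi^+\subseteq\pi$ be the orientation-preserving subgroup. Framed links lie in the interior of $M$, may be empty, and are taken up to isotopy. Write $M_L$ for the result of surgery on $L$.

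Links $L,L'$ are *surgery-equivalent* if there is a diffeomorphism $M_L\to M_{L'}$ that is the identity on the boundary and, when $M$ is oriented, preserves orientation. Every move may be used in both directions. A set of moves is *complete* if it generates surgery-equivalence.

### Known results

The classical moves are the following.

- $O_1$: add a split unknot with framing $\pm1$.
- $O_2$: slide one component over another component $K$.
- $O_3$ (circumcision): add a framed knot $K$ together with a small 0-framed meridian.
- $O_4$: in a solid Klein bottle disjoint from the link, add the boundary curve that runs twice along the core, pushed inwards, with framing 1 relative to the boundary.

**Theorem** (Roberts [Ro], extending Kirby [Ki] and Fenn–Rourke [FR]). *If $M$ is oriented, then $O_1,O_2,O_3$ are complete. If $M$ is non-orientable, then $O_1,\dots,O_4$ are complete.*

Kerler [Ke1, Ke2] also obtained the oriented case. He observed that $O_3$ is needed only along two framed knots in each free homotopy class. Fenn–Rourke [FR] and Habiro–Widmer [HW] described the finer relation generated by $O_1$ and $O_2$.

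An *$n$-loop* of a link is a component bounding an embedded disc whose interior meets the link transversely in $n$ points. For $\varepsilon=\pm1$, the *Fenn–Rourke move* $B_n^\varepsilon$ deletes an $\varepsilon$-framed $n$-loop and gives the $n$ framed strands a full $(-\varepsilon)$-twist. This is a *blow-down*, and its inverse is a *blow-up*. It is supported in a ball and is a composite of $O_1$ and $O_2$. Note that $B_0^\pm=O_1$. If $M$ is non-orientable, either orientation of the ball may be used.

In $S^3$ the infinite family of all $B_n^\pm$ is complete [FR], and one sign suffices if $O_1$ is allowed [Ka]. Martelli [Ma] found a finite complete set of local moves in $S^3$. He deduced that **the moves $B_n^\pm$ with $n\le5$ are complete in $S^3$**. To my knowledge this was the best bound known.

### New results

For a framed knot $\gamma$, let $O_2(\gamma)$ and $O_3(\gamma)$ be the moves $O_2$ and $O_3$ restricted to $K$ isotopic to $\gamma$ as a framed knot in $M$. The knot $K$ may link the other components arbitrarily. Similarly, $O_4(c)$ is $O_4$ in a solid Klein bottle whose core is isotopic to $c$.

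We use one more move. Let $V=S^1\times D^2$, with $D^2\subset\mathbb C$ the unit disc. Let $I\subset S^1$ be a short arc with midpoint $t_0$, and let $I'$ be the complementary arc. Put
$$K=S^1\times\{0\},\qquad m=\{t_0\}\times\{|z|=\tfrac12\},$$
$$a_\pm=(I\times\{\pm\tfrac14\})\cup(\partial I\times\pm[\tfrac14,1]),\qquad a'_\pm=(I'\times\{\pm\tfrac14\})\cup(\partial I\times\pm[\tfrac14,1]).$$
Give $m$ framing 0, and frame the other curves by the annulus $S^1\times[-1,1]$. The move $C(\gamma)$ is the tangle replacement
$$K\cup m\cup a_+\cup a_-\ \longleftrightarrow\ a'_+\cup a'_-$$
in an embedded copy of $V$ whose framed core is isotopic to $\gamma$. It slides two arcs over $K$ and then cancels $K\cup m$ by $O_3$.

**Theorem A.** *Let $\Gamma$ be a set of framed knots in $M$.*

1. *If $M$ is oriented, the moves*
$$B_4^+,\quad B_3^+,\quad B_0^-,\quad C(\gamma)\ \ (\gamma\in\Gamma)$$
*are complete if and only if $\Gamma$ normally generates $\pi$. In particular, $B_4^+,B_3^+,B_0^-$ are complete in $S^3$.*
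2. *Suppose $M$ is non-orientable and the normal closure of $\Gamma$ in $\pi$ is $\pi^+$. Then the same moves together with $O_4(c)$ are complete, for any one orientation-reversing knot $c$.*

The set $\Gamma$ can always be chosen finite. For a lens space or a knot exterior in $S^3$, for example, one non-local move is enough. In the oriented case the number of solid-torus moves obtained from a smallest $\Gamma$ is optimal, in the sense of Lemma 10.

The local part is optimal in the following sense.

**Theorem B.** *Let $\mathcal N$ be a set of positive integers. In any $M$, the moves $O_1$ and $B_n^\pm$ $(n\in\mathcal N)$ generate all Fenn–Rourke moves if and only if $\mathcal N$ contains an even number, an odd number $\ge3$, and a number $\ge4$.*

*In particular, the moves $B_n^\pm$ with $n\le k$ are complete in $S^3$ if and only if $k\ge4$. Moreover, no set of two moves $B_n^\varepsilon$ is complete in $S^3$.*

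These lower bounds concern Fenn–Rourke moves alone. We do not claim that $B_4^+$ is independent of the moves $C(\gamma)$.

Finally we give the sharp form of Roberts's oriented theorem in terms of his own moves. Fix a spin structure on the oriented manifold $M$. For a framed knot $K$, let $e(K)\in\mathbb Z/2$ be 0 if the spin structure extends over a 2-handle attached along $K$, and 1 otherwise. Then $K$ determines an element $([K],e(K))\in\pi\times\mathbb Z/2$, up to conjugacy and inversion.

**Theorem C.** *For oriented $M$, the moves $O_1$, $O_2(\gamma)$, $O_3(\gamma)$ $(\gamma\in\Gamma)$ are complete if and only if the elements $([\gamma],e(\gamma))$ normally generate $\pi\times\mathbb Z/2$.*

Changing the spin structure by $\chi\colon\pi\to\mathbb Z/2$ acts by the automorphism $(g,t)\mapsto(g,t+\chi(g))$. So the condition does not depend on the choice.

The proofs use Roberts's theorem, elementary Kirby calculus [GS, Chapter 5], and Cerf's theorem [Ce] that a diffeomorphism of the 3-ball fixing the boundary is isotopic to the identity relative to the boundary.

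## 2. Preliminaries

We use two standard facts.

**(F1)** Two framed links in $M\setminus K$ are isotopic in $M_K$ if and only if they are related by isotopies in $M\setminus K$ and slides over $K$. Indeed, a generic isotopy crosses the core of the surgery torus finitely often, and each crossing is a slide.

**(F2)** Blowing down a loop $U$ of $L$ amounts to applying to $L\setminus U$ a diffeomorphism $M_U\to M$. This diffeomorphism is determined by the disc of $U$ and is the identity outside a neighbourhood of that disc.

The next lemma identifies the outcome of a sequence of moves without following the strands.

**Lemma 1.** *Let $T\cup\Lambda$ be a framed tangle in a ball $B$, where $\Lambda$ consists of closed components, called auxiliary. Allow the following operations inside $B$: isotopies, slides over auxiliary components, and blow-ups and blow-downs of auxiliary components. If two sequences of operations lead to tangles $T'$ and $T''$ without auxiliary components, then $T'$ and $T''$ are isotopic relative to $\partial B$.*

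*Proof.* By (F1) and (F2), each operation preserves the pair $(B_\Lambda,T)$, with its framing, up to diffeomorphism relative to $\partial B$. So a diffeomorphism of $B$ fixing $\partial B$ carries $T'$ to $T''$. Apply Cerf's theorem. ∎

In particular, the result of a blow-down in $B$ does not depend on the disc used in $B$. It is also unchanged if other strands are first slid over the loop.

## 3. Four strands suffice

Everything in this section happens in an oriented ball. As in Martelli's proof [Ma], we divide the strands through a loop among smaller loops. We also use the observation from [FR] that a slide over a $\pm1$-framed unknot is a blow-down followed by a blow-up.

Let $S_n$ be the move that slides another component over a 0-framed $n$-loop, along a band meeting the disc of the loop only in the attaching arc.

### A model

Let $P\subset\mathbb R^3$ be a horizontal plane. Curves in $P$ are framed by $P$, apart from stated extra twists. Let $Z(n;f)$ be the tangle consisting of $n$ vertical strands and an $f$-framed circle in $P$ surrounding them.

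Define $H(p,q;f,\varepsilon)$ as follows.

- Draw two circles side by side in $P$, with $U$ on the left and $E$ on the right.
- Pass $p$ vertical strands through $U$ and $q$ through $E$.
- Run the two facing arcs of $U$ and $E$ through a box, in which the strip of $P$ containing them receives a full $\varepsilon$-twist.
- Add $f$ twists to the framing of $U$ away from the box.

Here is the view from above. The dotted arc $J$ is used only in Lemma 3.

```
      .---------.   :   .---------.
      |         |   :   |         |
      |       +-+-------+-+       |
    U |   p   |  ε-twist  |   q   | E
      |       +-+-------+-+       |
      |         |   :   |         |
      '---------'   :   '---------'
                    J
```

Thus $U\cup E$ is a Hopf link. The component $U$ is a $(p+1)$-loop with framing $f+\varepsilon$, and $E$ is a $(q+1)$-loop with framing $\varepsilon$. Their discs $D_U,D_E$ can be chosen to meet in a single clasp arc.

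The following observation applies with any number of arcs in the box.

**(∗)** The arc next to $E$ in the box runs along the framing curve of $E$. Sliding it over $E$ takes it out of the box and reroutes it in $P$ around the right side of $E$. The arcs remaining in the box still carry a full $\varepsilon$-twist. If $f=0$, the same holds for $U$, with "left" in place of "right".

**Lemma 2.** *Blowing down $E$ in $H(p,q;f,\varepsilon)$ gives $Z(p+q;f)$, with a full $(-\varepsilon)$-twist in the last $q$ strands below $P$.*

*Proof.* By Lemma 1 we may first slide $U$ over $E$ as in (∗). Then $U$ is an $f$-framed circle in $P$ surrounding $E$ and all the strands. The disc of $E$ now meets only the last $q$ strands. Blow down $E$. ∎

So a blow-up $B_{q+1}^\varepsilon$ turns $Z(p+q;f)$ into $H(p,q;f,\varepsilon)$ with a compensating $\varepsilon$-twist in the last $q$ strands below $P$. This twist stays in place during the next two proofs, and we omit it from the notation.

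**Lemma 3.** *For $p,q\ge0$, the move $S_{p+q}$ follows from $B_{p+1}^+$, $B_{p+2}^+$, $B_{q+1}^+$, $B_{q+2}^+$.*

*Proof.* A regular neighbourhood of the disc and the band is a ball. In it the link is $Z(p+q;0)$ together with an arc $J\subset P$ passing to the left of the circle. Call this tangle $Z_\ell$. The slide produces the tangle $Z_r$, in which $J$ passes to the right.

Add $J$ to $H(p,q;0,+1)$ in three ways, with the same endpoints.

- In $H_\ell$ it passes to the left of $U$.
- In $H_r$ it passes to the right of $E$.
- In $H_m$ it passes between $U$ and $E$, as the middle of three arcs in the twist box.

In $H_m$, the component $U$ is a $(p+2)$-loop and $E$ is a $(q+2)$-loop. Indeed, if an outermost arc of the box is held straight, each of the other two winds around it once.

By (∗), $H_m$ differs from $H_\ell$ by a slide over $U$. So blowing down $U$ in these two tangles gives the same tangle $X$. Likewise, blowing down $E$ in $H_m$ and in $H_r$ gives the same tangle. By the proof of Lemma 2 this is $Z_r$, while blowing down $E$ in $H_\ell$ gives $Z_\ell$. We obtain
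$$Z_\ell\ \xleftarrow{\ B^+_{q+1}\ }\ H_\ell\ \xrightarrow{\ B^+_{p+1}\ }\ X\ \xleftarrow{\ B^+_{p+2}\ }\ H_m\ \xrightarrow{\ B^+_{q+2}\ }\ Z_r .\qquad∎$$

**Lemma 4.** *For $1\le q\le n$, the move $B_n^\varepsilon$ follows from $B_{q+1}^{-\varepsilon}$, $S_{n-q+1}$, $B_1^{-\varepsilon}$, $B_{n-q}^{\varepsilon}$.*

*Proof.* Put $p=n-q$. A blow-up $B_{q+1}^{-\varepsilon}$ turns $Z(n;\varepsilon)$ into $H(p,q;\varepsilon,-\varepsilon)$. Here $U$ is a 0-framed $(p+1)$-loop.

Take one of the $q$ strands through $D_E$. Join its intersection point to the point $U\cap D_E$ by an arc in $D_E$ whose interior avoids the clasp arc and the other intersection points. Thicken this arc, transversely to $D_E$, to a thin band from the strand to $U$. The band meets $D_U$ only in its attaching arc, so the slide along it is a move $S_{p+1}$.

The parallel copy of $U$ used in the slide meets $D_E$ once, at the end of the band. The band sum removes this intersection and that of the strand. Since $U$ is 0-framed, the parallel copy misses $D_U$. Thus the strand no longer meets $D_E$, and no intersection with $D_U$ has been created.

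Do this for all $q$ strands. Now $D_E$ meets only $U$, so $E$ shrinks in $D_E$ to a small meridian of $U$. The blow-down $B_1^{-\varepsilon}$ deletes $E$ and changes the framing of $U$ to $\varepsilon$. Then $U$ is a $p$-loop, and $B_p^\varepsilon$ removes it.

By Lemma 1, with $U$ and $E$ auxiliary, the final tangle is the result of applying $B_n^\varepsilon$ to $Z(n;\varepsilon)$. ∎

**Proposition 5.** *In every $M$, all Fenn–Rourke moves follow from $B_4^+$, $B_3^+$, $B_0^-$.*

*Proof.* First, in the presence of $B_0^-$,
$$B_{n+2}^\varepsilon\ \text{ implies }\ B_n^\varepsilon. \tag{1}$$
To see this, push a finger of one strand through the disc before blowing down. By Lemma 1 this does not change the result. If $n=0$, take the finger from a temporary split unknot, created and later removed by $B_0^-$.

So we have $B_n^+$ for $n\le4$. Lemma 3 with $p,q\le2$ gives $S_n$ for $n\le4$. Lemma 4 with $q=1$ derives $B_n^-$ from $B_2^+,S_n,B_1^+,B_{n-1}^-$. Hence we obtain $B_1^-,B_2^-,B_3^-,B_4^-$ in turn.

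Let $n\ge5$, and suppose we have $B_k^\pm$ for all $k<n$. Since $\lceil (n-1)/2\rceil+2\le n-1$, Lemma 3 gives $S_{n-1}$. Lemma 4 with $q=2$ then gives $B_n^\pm$. ∎

## 4. Three strands do not suffice

Consider links in $M$ all of whose components are null-homotopic. Fenn–Rourke moves preserve this class. Such a link $L$ has a symmetric linking matrix $A$ over $\mathbb F_2$, whose diagonal entries are the linking numbers of the components with their framing curves.

Regard $A$ as a bilinear form on the space $\mathbb F_2^L$ of functions on the set of components. Write $xy$ for the pointwise product and $\mathbf 1$ for the constant function 1. On the radical $R(L)=\ker A$ define
$$\Theta_L(x,y)=A(xy,\mathbf 1),\qquad \Psi_L(x,y)=A(xy,\mathbf 1)+A(xy,xy),$$
$$\Phi_L(x,y,z,w)=A(xy,zw)+A(xz,yw)+A(xw,yz).$$

**Proposition 6.** *A move $B_n^\pm$ induces an isomorphism of radicals. This isomorphism preserves*

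- $\Theta$, *if $n$ is odd or $n=0$;*
- $\Psi$, *if $n$ is even or $n=1$;*
- $\Phi$, *if $n\le3$.*

*Proof.* Let $L'$ be a blow-up of $L$ with new component $U$. Let $v_i\in\mathbb F_2$ count the strands of the $i$-th component through the disc of $U$. The new linking matrix is
$$A'_{ij}=A_{ij}+v_iv_j,\qquad A'_{iU}=v_i,\qquad A'_{UU}=1 .$$
Define $u(\xi)=\xi_U+\sum_i v_i\xi_i$ for $\xi\in\mathbb F_2^{L'}$. Then
$$A'(\xi,\eta)=A(\xi|_L,\eta|_L)+u(\xi)u(\eta),\qquad u(\mathbf 1)=n+1. \tag{2}$$
Hence $\xi\in R(L')$ if and only if $u(\xi)=0$ and $\xi|_L\in R(L)$. So each $x\in R(L)$ has a unique extension $\hat x\in R(L')$, and $x\mapsto\hat x$ is an isomorphism.

Put $\omega(x,y)=u(\hat x\hat y)$. Formula (2) gives
$$\Theta_{L'}(\hat x,\hat y)=\Theta_L(x,y)+(n+1)\,\omega(x,y),\qquad \Psi_{L'}(\hat x,\hat y)=\Psi_L(x,y)+n\,\omega(x,y), \tag{3}$$
$$\Phi_{L'}(\hat x,\hat y,\hat z,\hat w)=\Phi_L(x,y,z,w)+\operatorname{Pf}_\omega(x,y,z,w), \tag{4}$$
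where
$$\operatorname{Pf}_\omega(x,y,z,w)=\omega(x,y)\omega(z,w)+\omega(x,z)\omega(y,w)+\omega(x,w)\omega(y,z).$$

Let $\Sigma=\{U\}\cup\{i:v_i=1\}$, a set of at most $n+1$ components. Then $\omega(x,y)=\sum_{i\in\Sigma}\hat x_i\hat y_i$. The restriction of $\hat x$ to $\Sigma$ lies in the subspace of $\mathbb F_2^\Sigma$ with coordinate sum zero. This subspace has dimension at most $n$, and the dot product is alternating on it. So $\omega$ is pulled back from an alternating form on a space of dimension at most $n$.

It follows that $\omega=0$ when $n\le1$. The form $\operatorname{Pf}_\omega$ is quadrilinear and symmetric, and it vanishes when two arguments agree. It is therefore pulled back from an alternating 4-form on the same space, so it is zero when $n\le3$. The claims now follow from (3) and (4). ∎

### Proof of Theorem B

*Necessity.* Let $L_n$ be the 0-framed $n$-component unlink in a ball of $M$. Its linking matrix is zero, so $\Theta,\Psi,\Phi$ all vanish. Let $L_n'$ be obtained by blowing up around one strand of each component.

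For the standard basis $b_1,\dots,b_n$ of $R(L_n)$ we have $\omega(b_i,b_j)=1$ when $i\ne j$. By (3) and (4),
$$\Theta_{L_2'}\ne0,\qquad\Psi_{L_3'}\ne0,\qquad\Phi_{L_4'}(\hat b_1,\hat b_2,\hat b_3,\hat b_4)=1+1+1\ne0 .$$
By Proposition 6, the allowed moves fail to relate

- $L_2$ to $L_2'$, if $\mathcal N$ contains no even number;
- $L_3$ to $L_3'$, if $\mathcal N$ contains no odd number $\ge3$;
- $L_4$ to $L_4'$, if $\mathcal N$ contains no number $\ge4$.

*Sufficiency.* By (1) we have $B_n^\pm$ for $n\le3$, and either $B_4^\pm$ or $B_5^\pm$. In the second case, Lemma 3 with $(p,q)=(1,0)$ gives $S_1$. Lemma 4 with $n=q=4$ then derives $B_4^+$ from $B_5^-,S_1,B_1^-,B_0^+$. In both cases Proposition 5 applies.

The statement about $n\le k$ follows, because the family of all Fenn–Rourke moves is complete in $S^3$ [FR].

*Two moves are not enough.* To a link in $S^3$ assign the vector $(b_+,b_-,\tau)\in(\mathbb Z/2)^3$. Here $b_\pm$ count the positive and negative eigenvalues of the integral linking matrix, and $\tau$ is its trace. The move $B_n^+$ adds $(1,0,n+1)$ to this vector, and $B_n^-$ adds $(0,1,n+1)$. So the links reached from the empty link using two kinds of move have vectors in a subspace of dimension at most 2.

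But the $+1$-framed unknot, the $-1$-framed unknot and the Hopf link with framings $1,2$ all present $S^3$. Their vectors $(1,0,1)$, $(0,1,1)$, $(0,0,1)$ are independent. ∎

The failure of three strands is not confined to one example.

**Corollary 7.** *Let $N$ be a closed connected oriented 3-manifold with $d=\dim H_1(N;\mathbb F_2)\ge4$. Under the moves $B_n^\pm$ with $n\le3$, the surgery presentations of $N$ in $S^3$ fall into at least $\max\{2,\,2^{\binom d4-d^2}\}$ classes.*

*Proof.* Let $L$ present $N$, so that $\dim R(L)=d$. The symmetric quadrilinear form $\Phi_L$ is alternating, since $\Phi_L(x,x,z,w)=A(x,zw)=0$.

Choose $d$ components whose coordinate functions form a basis of $R(L)^*$. Blow up around one strand from each of four of them. By (4), this adds to $\Phi$ a non-zero alternating 4-form in those four coordinates, which must be their determinant. Repeating this realises every alternating 4-form on $\mathbb F_2^d$.

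The $GL_d(\mathbb F_2)$-orbit of $\Phi$ is invariant under the given moves. There are at least two orbits, and each has at most $2^{d^2}$ elements. ∎

## 5. Reducing the non-local moves

Fix an equivalence relation $\sim$ on framed links in $M$. Call a framed knot $\gamma$ *good* if links differing by $O_2(\gamma)$ or $O_3(\gamma)$ are always equivalent. This depends only on the isotopy class of $\gamma$ in $M$.

**Lemma 8.** *Let $K_1,K_2$ be disjoint good knots, and let $K$ be obtained by sliding $K_1$ over $K_2$. Then $K$ is good.*

*Proof.* Sliding $K$ back over $K_2$ along some band $b$ gives $K_1$. Let $L$ be a link having $K$ as a component, and let $\beta$ be a band from another component to $K$. Write $L^\beta$ for the result of the slide along $\beta$.

By general position, an isotopy fixing $K$ makes $K_2\cup b$ disjoint from $L\setminus K$ and from $\beta$. Let $Y$ be the union of $K_2$ and a small 0-framed meridian of $K_2$. Let $L_1\cup Y$ be the result of sliding $K$ over $K_2$ along $b$ in $L\cup Y$.

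This slide is an ambient isotopy of $M_{K_2}$ that carries $K$ to $K_1$ and fixes $\beta$ and the remaining components. It therefore carries $L^\beta$ to $L_1^\beta$. By (F1), the links $L^\beta\cup Y$ and $L_1^\beta\cup Y$ differ by slides over $K_2$. Hence
$$L\ \sim\ L\cup Y\ \sim\ L_1\cup Y\ \sim\ L_1^\beta\cup Y\ \sim\ L^\beta\cup Y\ \sim\ L^\beta .$$
The middle step uses that $K_1$ is good, and the others use that $K_2$ is good.

For $O_3$, let $m$ be a small 0-framed meridian of $K$, and let $L_0$ be the rest of the link. Choose $Y$ and $b$ as above, also avoiding the disc of $m$. Then
$$L_0\cup K\cup m\ \sim\ L_0\cup K\cup m\cup Y\ \sim\ L_0\cup K_1\cup m\cup Y\ \sim\ L_0\cup Y\ \sim\ L_0 .\qquad∎$$

**Lemma 9.** *Suppose some framed knot is good.*

1. *The 0-framed unknot is good. Goodness is preserved by crossing changes and by changing the framing by $\pm2$.*
2. *The elements of $\pi$ freely homotopic to good knots form a normal subgroup.*
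3. *If this subgroup is $\pi^+$ and some odd-framed unknot is good, then every framed knot is good.*

*Proof.* (1) Slide a framed parallel copy of a good knot over that knot, along a short band in the annulus between them, in the cancelling direction. The result is a 0-framed unknot, which is good by Lemma 8.

At a crossing of a knot, slide the lower strand over a 0-framed meridian of the upper strand. This changes the crossing and keeps the local blackboard framings. By Lemma 8 it preserves goodness. Applied to a small kink, it changes the framing by $\pm2$, and either sign can be obtained.

(2) Closure under inversion and conjugation is clear. Given good representatives of $g$ and $h$, make them disjoint. Slide one over the other along a band that follows their paths to the base point and respects orientations. The result represents $gh$ and is good.

(3) Every framed knot preserves orientation, so it is homotopic to a good knot. Homotopic knots differ by isotopies and crossing changes. Hence the underlying knot has some good framing. A slide over a split, good, odd-framed unknot along a trivial band changes the parity of the framing. By (1), all framings are good. ∎

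The next lemma gives the lower bound on the number of non-local moves.

**Lemma 10.** *Let $M$ be oriented. Consider moves that replace a tangle by another whose arcs join the same pairs of endpoints. Suppose each move is supported either in a ball or in a solid torus whose core is isotopic to a member of $\Gamma$. If the moves are complete, then $\Gamma$ normally generates $\pi$.*

*Proof.* Let $G$ be the normal closure of $\Gamma$. Every closed path in the support of a move is trivial in $\pi/G$. So the moves preserve the property that every component is trivial in $\pi/G$. The empty link has this property. If $G\ne\pi$, a framed knot whose class is not in $G$, together with a 0-framed meridian, does not. These two links are surgery-equivalent. ∎

### Proof of Theorem C

Let $W$ be obtained from $M\times[0,1]$ by attaching 2-handles along a link. For a component $K$, the number $e(K)$ is the value of the relative class $w_2\in H^2(W,M;\mathbb Z/2)$ on the core of its handle. So sliding $J$ over $K$ changes $e(J)$ to $e(J)+e(K)$. For an unknot, $e$ is the framing modulo 2.

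*Sufficiency.* Let $\sim$ be generated by the given moves, so that the members of $\Gamma$ are good. As in Lemma 9(2), the elements $([K],e(K))$ with $K$ good form a normal subgroup of $\pi\times\mathbb Z/2$. By hypothesis this is the whole group.

In particular, some good knot is null-homotopic and has $e=1$. The crossing changes in Lemma 9(1) are slides over 0-framed unknots, so they preserve $e$. They turn this knot into a good odd-framed unknot. By Lemma 9(3) every framed knot is good, and Roberts's theorem gives completeness.

*Necessity.* Suppose the moves are complete, but the normal closure $G\subseteq\pi\times\mathbb Z/2$ of the elements $([\gamma],e(\gamma))$ is proper. After shortening its band, a slide over $K$ is supported in a tubular neighbourhood of $K$. So Lemma 10 shows that $G$ projects onto $\pi$. Hence $G$ is the graph of a homomorphism $\pi\to\mathbb Z/2$. Change the spin structure by this homomorphism. Now $e(\gamma)=0$ for every $\gamma\in\Gamma$.

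Consider the following property of a link $L$:

> Every component with $e=1$ has a meridian that is null-homologous in $M_L$.

Each allowed move preserves this property in both directions.

- $O_1$ adds a component with null-homologous meridian and does not affect the others.
- $O_3(\gamma)$ adds two components with $e=0$. The associated diffeomorphism of surgered manifolds is supported away from the other components.
- $O_2(\gamma)$ is a slide over a component $K$ with $e(K)=0$, so it changes no value of $e$. By (F1), the associated diffeomorphism matches the meridians of all components other than $K$.

The 0-framed unknot has the property. The Hopf link with framings $1,1$, in a ball, is surgery-equivalent to it by $B_1^+$. But both its components have $e=1$, and their meridians generate the summand $\mathbb Z$ of $H_1(M\,\#\,S^1\times S^2)$. This contradicts completeness. ∎

### The Klein bottle move

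**Lemma 11.** *For any orientation-reversing knot $c$, every move $O_4$ follows from $O_2$, $O_3$ and $O_4(c)$.*

*Proof.* Suppose $O_4$ adds to $L$ a curve $Q$ in a solid Klein bottle $N$ with core $c_1$. We may take $N$ as thin as we like. Isotope $c$ so that it misses $L$ and meets $c_1$ in exactly one arc. The third circle $K'$ of the theta-graph $c\cup c_1$ preserves orientation.

Choose a thin annulus with boundary $K'\cup K$ that misses $L$ and meets the graph only in $K'$. Frame $K$ by this annulus. Let $m$ be the 0-framed boundary of a small disc cutting across the whole width of the annulus at a point of $c\setminus c_1$. Adding $K\cup m$ to $L$, or to $L\cup Q$, is a move $O_3$.

In $M_K$, the annulus and a meridian disc of the surgery torus give a disc bounded by $K'$. Its interior misses $L\cup m\cup c\cup c_1$. So there is an ambient isotopy of $M_K$, fixing $L\cup m$, that carries $N$ to a thin neighbourhood of $c$. Let $Q'$ be the image of $Q$. Then
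$$L\ \to\ L\cup K\cup m\ \to\ L\cup K\cup m\cup Q'\ \to\ L\cup K\cup m\cup Q\ \to\ L\cup Q$$
consists of $O_3$, then $O_4(c)$, then slides over $K$ by (F1), and finally $O_3$. ∎

## 6. Proof of Theorem A

All the listed moves are composites of Roberts's moves, so they preserve surgery-equivalence. Necessity in (1) is Lemma 10.

For sufficiency in (1) and (2), let $\sim$ be generated by the listed moves. By Proposition 5, all Fenn–Rourke moves are available, including $O_1$. We show that every framed knot is good.

**Step 1: the $+1$-framed unknot is good.** Let $K$ be such a component, and fix a disc bounded by it. By (F1) and (F2), two links differing by a slide over $K$ have isotopic blow-downs. So they are equivalent.

Now let $m$ be a small 0-framed meridian of $K$. Apply Lemma 2 with $p=0$, $f=-1$, $\varepsilon=+1$, $U=m$ and $E=K$. Blowing down $K$ puts a $(-1)$-twist in the other strands through its disc, and makes $m$ a $(-1)$-framed loop around them. Blowing down $m$ cancels the twist. This realises $O_3$ along $K$.

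By Lemma 9(1), the 0-framed unknot is good as well.

**Step 2: $O_2(\gamma)$ is available for $\gamma\in\Gamma$.** Expressing a slide through cancellations is an idea also used in [Ke1].

Suppose $J$ is to be slid over a component $K$ isotopic to $\gamma$. Pull $J$ along the band, so that the link meets a tubular neighbourhood $V$ of $K$ in $K\cup a_+$. The slide replaces $a_+$ by $a_+'$.

Extend the annulus $S^1\times[-1,1]$ slightly beyond $V$. Close $a_-$ up to a circle $k$ by an arc in this extension parallel to $I\times\{-1\}$. Then $k$ bounds a rectangle in the annulus, which $m$ pierces once. So $k$, framed by the annulus, is a 0-framed meridian of the 0-framed unknot $m$. By Step 1 we may add $m\cup k$ to the link.

Now apply $C(\gamma)$. It deletes $K\cup m$ and replaces $a_+$ by $a_+'$. It turns $k$ into a curve that is isotopic in the annulus to the old $K$, by an isotopy missing the rest of the link. The result is the required slide.

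**Step 3: $O_3(\gamma)$ is available for $\gamma\in\Gamma$.** Suppose the link meets $V$ in $K\cup m$ only. Let $\rho$ be an arc from $1$ to $-1$ running just outside the upper half of $\partial D^2$. In a slightly larger solid torus, still missing the other components, put
$$X=a_+\cup a_-\cup(\partial I\times\rho).$$
Let $\sigma\subset D^2$ be the upper semicircle of radius $\frac14$. An isotopy within the two slices over $\partial I$ takes $X$ to $\partial(I\times\sigma)$ without meeting $K\cup m$. The disc $I\times\sigma$ misses the link, so $X$ is a split unknot. Adjust its framing outside $V$ to be $-1$, and add it by $O_1$.

The move $C(\gamma)$ deletes $K\cup m$ and turns $X$ into a curve isotopic to $\partial(I'\times\sigma)$. This is again a split unknot. To compute its framing, embed the solid torus in $S^3$ with $K$ a 0-framed unknot. Then $\operatorname{lk}(X,K)=0$, so neither of the two slides over $K$ changes this linking number or the framing of $X$. We may therefore remove the new curve by $O_1$. The net effect is to delete $K\cup m$.

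**Conclusion.** The members of $\Gamma$ and the $+1$-framed unknot are good. Since the normal closure of $\Gamma$ is $\pi^+$, Lemma 9 shows that every framed knot is good. Thus all moves $O_1,O_2,O_3$ are available. In the non-orientable case, Lemma 11 supplies all moves $O_4$. Roberts's theorem now gives completeness. ∎
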